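\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\P{\mathcal P}
\def\y{\bm y}
\def\Re{{\rm Re}\,}

\begin{document}

\title{Following a Gluon Beam to Its End in Quark-Gluon Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find analytically the energy density of the gluon beam that an
ultrarelativistic quark in circular motion radiates into strongly coupled
$\mathcal N=4$ supersymmetric Yang-Mills plasma, in the regime where radiation
dominates over drag. Numerical work at moderate velocities found that a beam
with momenta $q$ fades over a distance $q^{1/3}(\pi T)^{-4/3}$ without
broadening. We show that at large Lorentz factor $\gamma$ this describes only a
precursor. The energy travels without loss to the parametrically shorter
distance $L=\Gamma(1/4)^2\sqrt\gamma/(4\pi^{3/2}T)$, where all of it leaves the
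beam. On the way it spreads in angle and falls behind the light front, by
amounts that we give in closed form. The sharp pulse at the front continues far
beyond $L$ at its full vacuum height, followed by a shallow trough that cancels
its energy. Its spectrum is the vacuum spectrum times a function of $T^4r^3/q$,
which we determine and which is independent of angle. At the largest distances
the pulse decays as $\exp(-{\rm const}\times r^{3/4})$ while becoming bluer and
narrower.
\end{abstract}

\maketitle

\section{Context}

Jets that cross the plasma made in a heavy ion collision can lose much of their
energy~\cite{LHC}. The early LHC data suggested that they do so with little
change of shape. Chesler, Ho and Rajagopal~\cite{CHR} asked whether a strongly
coupled plasma can act in this way. They sent the synchrotron radiation of a
circling quark~\cite{Athanasiou} through the plasma of $\mathcal N=4$
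supersymmetric Yang-Mills (SYM) theory and computed its energy density
numerically, for velocities up to $0.65$. The pulses faded without spreading.
From the quasinormal modes of the dual black brane they inferred an attenuation
length $q^{1/3}(\pi T)^{-4/3}$, and they expected nothing qualitatively new at
higher velocity.

Other holographic probes behave differently. The range of a falling string or
wave packet is that of a null geodesic, and is set by the initial inclination
of that geodesic~\cite{Gubser,CJKY,AV}. Arnold and Vaman~\cite{AV} showed that
the charge of a wave packet typically stops at this distance, with only a small
fraction reaching the maximal distance $\propto q^{1/3}$. For light quark jets,
Chesler and Rajagopal~\cite{CR14,CR15} computed the energy loss and the
time-integrated energy flux. Their jets widen as they travel, stop at a
distance proportional to the inverse square root of their initial opening
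angle, and end in a Bragg peak.

Free propagation near the light cone is also better understood than it was.
Fuini, Uhlemann and Yaffe~\cite{FUY} sharpened the large-$q$ quasinormal
spectrum of Ref.~\cite{FL}, analytically for helicity 2 and numerically for
helicities 0 and 1. They applied it to planar shocks, whose fine structure
outlives their coarse structure. Thermal correlators near the light cone have
been studied in Refs.~\cite{FH,Esper}, and stretched exponential decay caused
by the long-lived modes appears in Refs.~\cite{CS,Abbasi}.

These works leave us with two pictures, one in which a beam fades and keeps its
shape and one in which it keeps its energy and widens. To our knowledge, none
of them gives the time-resolved energy density of the gluon beam at large
$\gamma$. We compute it here. Both pictures turn out to be limits of one
solution, and they apply to different observables and at parametrically
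different distances.

\section{Introduction}

A test quark moves on a circle of radius $R_0$ with angular velocity $\Omega$,
speed $\beta=\Omega R_0$ and Lorentz factor $\gamma$. We take $N_c$ and the
't~Hooft coupling $\lambda$ to infinity first. When
\begin{equation}
\Xi\equiv\frac{\Omega^2\gamma^3}{(\pi T)^2}
\end{equation}
is large, the quark radiates the same power as in
vacuum~\cite{Mikhailov,Fadafan}, which at large $\gamma$ is
$P=T_0\gamma^4\Omega^2$ with $T_0=\sqrt\lambda/2\pi$. In vacuum a distant
observer sees one pulse per turn, with angular width $1/\gamma$ and frequencies
of order $q_c=\gamma^3\Omega$.

We work to leading order in the limit $\gamma\to\infty$, followed by
$\Xi\to\infty$. Both parameters become large when the quark speeds up at fixed
$R_0T$. There are then two lengths,
\begin{equation}
L=\frac{\Gamma(\frac14)^2}{4\sqrt\pi}\,\frac{\sqrt\gamma}{\pi T}\,,\qquad
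L_c=\frac{q_c^{1/3}}{(\pi T)^{4/3}}=\Xi^{1/6}\,\frac{\sqrt\gamma}{\pi T}\gg L\,,
\label{lengths}
\end{equation}
of which the second is the attenuation length of Ref.~\cite{CHR}. Let $r$ be
the distance traveled and $q$ the frequency. We shall obtain the spectrum of a
pulse from two formulas, Eq.~(\ref{main}) for $q\ll q_c$ and
Eq.~(\ref{filter}) for $q\gg\gamma^{3/2}\pi T$. Their ranges overlap because
$q_c=\sqrt\Xi\,\gamma^{3/2}\pi T$. They have three consequences.

First, the beam carries all of its energy for $r<L$ and none of it for $r>L$.
Its angular distribution and its mean delay for $r<L$ are given by
Eqs.~(\ref{energy}) and (\ref{delay}).

Second, each high-frequency component of the energy density equals its vacuum
value multiplied by
\begin{equation}
F=\Big\langle \exp\Big[-i\,\frac{(\pi T)^4r^3}{q}\,Q\Big]\Big\rangle\,,\qquad
Q=\frac12\int_0^1|\bm B(\kappa)|^4\,d\kappa\,,
\label{Fintro}
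\end{equation}
where the average is over the standard Brownian bridge $\bm B$ in the plane.
The pulse therefore keeps its vacuum height for $L\ll r\ll L_c$, where the beam
has no energy left. It is a precursor in the sense of Sommerfeld and
Brillouin~\cite{Brillouin}.

Third, for $r\gg L_c$ the precursor becomes the wave packet (\ref{tail}), whose
frequency grows as $r^{3/4}$ and whose duration and opening angle shrink as
$r^{-3/8}$.

In Section III we find the string dual to the quark. In Section IV we solve the
linearized Einstein equations and write the energy density as an integral over
the worldsheet. We evaluate this integral in Section V, interpret it in Section
VI, and return to jets in Section VII. The derivations are asymptotic
expansions within classical gravity. They do not cover hydrodynamic frequencies
or moderate $\gamma$.

\section{String dynamics}

We set $\pi T$ and the AdS radius to one, so that the black brane metric is
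$u^{-2}(-f\,dt^2+d\bm x^2+du^2/f)$ with $f=1-u^4$. Put the origin on the orbit
and let the $x$ axis lie along the velocity. Call the transverse coordinates
$\y$, with the first of them, $y$, pointing toward the center of the orbit.
Define $\tau=(t+x)/2$ and $\xi=t-x$. We shall use \emph{beam units}, in which
$\tau$ is measured in units of $\gamma^{1/2}$, $\y$ and $u$ in units of
$\gamma^{-1/2}$, $\xi$ in units of $\gamma^{-3/2}$, and angles in units of
$1/\gamma$. Up to relative corrections of order $\gamma^{-2}$, the metric
becomes that of Kaigorodov~\cite{CLP},
\begin{equation}
G=\frac{\hat g}{u^2}\,,\qquad
\hat g=-2\,d\tau\,d\xi+u^4d\tau^2+d\y^2+du^2\,.
\label{metric}
\end{equation}
In beam units $\Omega=q_c=\sqrt\Xi$, and $\Xi$ is the only parameter left. The
quark follows an orbit of the Killing vector $\partial_t+\Omega\partial_\varphi$,
which becomes
\begin{equation}
V=\partial_\tau+\big(\tfrac12+\Omega y\big)\partial_\xi+\Omega\tau\,\partial_y\,.
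\end{equation}

The worldsheet is swept out by carrying one null curve along $V$. We take the
curve that starts at the origin and crosses the worldsheet horizon, with
tangent $k=\partial_\rho X$ normalized by $G(k,V)=-1$. Writing
$V=\partial_{\tau_0}X$ and $N=G(V,V)$, the induced metric is
$N\,d\tau_0^2-2\,d\tau_0\,d\rho$. The Nambu-Goto equation and the string stress
tensor are then
\begin{equation}
\nabla_k(Nk)=-2\nabla_kV\,,\qquad
\sqrt{-G}\,t^{MN}=T_0\int d\tau_0\,d\rho\,
\big(Nk^Mk^N+k^MV^N+V^Mk^N\big)\,\delta^5\,,
\label{NG}
\end{equation}
where $\delta^5$ is the delta function on the worldsheet.

We parametrize the null curve by $s=\tau$ and denote $d/ds$ by a dot, so that
$\dot\xi=\frac12(\dot y^2+\dot u^2+u^4)$. Define $\eta=\dot u^2-u^4$ and
$n=-\hat g(\dot X,V)$. Then $d\rho=n\,ds/u^2$ and
\begin{equation}
2n=1+\eta+2\Omega y+\dot y^2-2\Omega s\dot y\,,\qquad
u^2N=u^4-1-2\Omega y+\Omega^2s^2\,.
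\label{nN}
\end{equation}
With $m=N/n$, the components $M=\xi,y,\tau$ of the equation of motion read
\begin{equation}
\frac{d}{ds}\big(m\,\hat g_{MP}\dot X^P\big)
=-\dot X^P(\partial_PV_M-\partial_MV_P)\,.
\end{equation}
The $\xi$ component gives $m=\P-u^{-2}$, where the constant $\P=P/T_0$ is the
flux of energy down the string. The other two components, together with
(\ref{nN}), give
\begin{equation}
u^3m\,\ddot y=2\Omega(\zeta\dot u-u)\,,\qquad
u^3m\,\dot\eta=4\dot u\,(n+u^4-\eta)\,,\qquad
n=\frac{\Xi\,\zeta^2+\eta+u^4}{1+\P u^2}\,,
\label{stringeq}
\end{equation}
where $\zeta=s-\dot y/\Omega$.

If the terms in $u^4$ are dropped, the solution that is regular at the
worldsheet horizon $m=0$ is Mikhailov's~\cite{Mikhailov,Athanasiou}, namely
$y=0$, $u=s$, $\eta=n=1$ and $\P=\Xi$. Its horizon is at $u=\Xi^{-1/2}$, where
the dropped terms are $O(\Xi^{-2})$. For $u\gg\Xi^{-1/2}$ we have
$m\simeq\Xi$, and Eqs.~(\ref{stringeq}) can be integrated by iteration. The
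first corrections are
\begin{equation}
\dot y=\frac{2}{\sqrt\Xi}\int_0^u\Big(s-\frac{u}{\dot u}\Big)\frac{du}{u^3}\,,
\qquad
\eta-1=\frac4\Xi\int_0^u\Big(\frac{s^2}{u^2}-1+u^4\Big)\frac{du}{u^3}\,.
\end{equation}
Both integrands vanish at small $u$, so these expressions match the vacuum
solution. The first integral is bounded and the second is $O(u^2)$. Hence
$\dot y=O(\Xi^{-1/2})$ and $\dot u^2=(1+u^4)[1+O(\Xi^{-1})]$ at all depths.

To leading order the curve is therefore the null geodesic with $y=0$ and
\begin{equation}
s=\int_0^u\frac{du'}{\sqrt{1+u'^4}}\,,\qquad
\xi=\xi_0(s)=\frac{u\dot u}{3}+\frac s6\,.
\label{geodesic}
\end{equation}
It reaches $u=\infty$ at $s=L=\Gamma(\frac14)^2/4\sqrt\pi$, which is the length
in (\ref{lengths}) in beam units. We shall use the inequalities $u\ge s$ and
$\xi_0\ge\max(s/2,\,u^3/3)$.

This result can be compared with a published numerical solution. In thermal
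units, the geodesic of the full black brane covers the distance
$\beta\int_0^1du\,(1-\beta^2f)^{-1/2}$ along the tangent to the orbit. For
$\Omega=5$ and $R_0=0.1789$, where $\Xi\approx280$, it meets the horizon at
radius $1.655$. The string in Fig.~2 of Ref.~\cite{Fadafan} does so at radius
$1.650$.

\section{The bulk to boundary problem}

We observe the beam at a distance $r$ from the point of the orbit whose tangent
is aimed at us, and at an elevation $\vartheta$ out of the orbital plane. From
now on the $x$ axis is the line of sight. The observer is then at $\tau=r$ and
$\y=0$, and $\xi$ is the retarded time. The worldsheet is
\begin{equation}
\tau=\tau_0+s\,,\qquad \y=\y_q+\bm v s\,,\qquad
\xi=\xi_q+\xi_0(s)+\tfrac12v^2s\,,\qquad u=u(s)\,,
\label{sheet}
\end{equation}
where the quark's trajectory is given by
\begin{equation}
\bm v=\frac{d\y_q}{d\tau_0}=(w,-\vartheta)\,,\qquad w=\Omega\tau_0\,,\qquad
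\xi_q=\tfrac12D_0\tau_0+\tfrac16\Xi\,\tau_0^3\,,\qquad D_0=1+\vartheta^2\,.
\end{equation}

Let $\E$ be the energy density of one pulse, with that of the undisturbed
plasma subtracted. We shall compute
\begin{equation}
\A(p,r,\vartheta)=\frac{\Omega r^2}{P}\int d\xi\,e^{-p\xi}\,\E\,.
\label{Adef}
\end{equation}
At $p=-iq$ this is the spectrum of the pulse. It is normalized so that
$\int d\vartheta\,\A=1$ at $p=0$ if all the radiated energy is present. The
contribution of each $\tau_0$ begins at $\xi=\xi_q$, so it can be computed for
$\Re p>0$ and continued to imaginary $p$ before we integrate over $\tau_0$.

Instead of solving Einstein's equations with the string as a source, we use
reciprocity. Let $H_{MN}/u^2$ be the advanced solution of the source-free
linearized equations whose boundary value is $\delta g_{\mu\nu}$. To first
order in $T_0$, the string contributes its own action to the generating
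functional of the boundary theory. Varying that action gives
\begin{equation}
\int d^4x\,\Delta T^{\mu\nu}\,\delta g_{\mu\nu}
=\int d^5X\sqrt{-G}\;t^{MN}\,\frac{H_{MN}}{u^2}\,.
\label{recip}
\end{equation}
At large $\gamma$ we have $\E=\Delta T^{\tau\tau}$, so we need a solution whose
boundary value has only a $\tau\tau$ component.

In Appendix A we show that\footnote{The same coupling follows from the limit of
the master equation of Ref.~\cite{CHR}, if the combination printed in its source
as $t_{ii}-2t_{qq}$ is read as $t_{ii}-3t_{qq}$, the combination that occurs in
vacuum~\cite{Hatta}. Our derivation does not use that equation.}
\begin{equation}
H=-u\chi_u\,d\tau^2-2u\chi_\xi\,d\tau\,du+\tfrac13u^2\chi_{\xi\xi}\,\hat g
-\tfrac12u^2\big(d\y\,\partial_\xi+d\tau\,\nabla\big)^2\chi
\label{H}
\end{equation}
solves the linearized equations whenever
\begin{equation}
\chi_{uu}+\frac{\chi_u}{u}+\nabla^2\chi-2\chi_{\tau\xi}-u^4\chi_{\xi\xi}=0\,.
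\label{chieq}
\end{equation}
Here subscripts on $\chi$ are derivatives and $\nabla=\partial/\partial\y$.
Near the boundary $\chi$ grows at most like $\ln u$, so the only boundary value
of $H$ is $\delta g_{\tau\tau}=-\lim_{u\to0}u\chi_u$.

For $\chi\propto e^{-p\xi}$, Eq.~(\ref{chieq}) is a heat equation in which $u$
is the radial coordinate of a plane. Let $K(z,u)$ be the kernel from the origin
of that plane,
\begin{equation}
\partial_zK=\frac1{2p}\nabla_{\bm u}^2K-\frac p2\,u^4K\,,\qquad
K(0,u)=\delta^2(\bm u)\,.
\end{equation}
The solution with $\delta g_{\tau\tau}=e^{-p\xi}\delta(\tau-r)\delta^2(\y)$
vanishes for $\tau>r$, and for $z\equiv r-\tau>0$ it is
\begin{equation}
\chi=\frac1{2z}\exp\Big(-p\xi-\frac{p\,\y^2}{2z}\Big)K(z,u)\,.
\label{chi}
\end{equation}
Its decay at large $u$ continues to the advanced horizon condition
$\chi\sim e^{iq(\xi+u^3/3)}$ at real frequency. Inserting (\ref{NG}) into
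(\ref{recip}), we obtain
\begin{equation}
\int d\xi\,e^{-p\xi}\E=T_0\int d\tau_0\,ds\,
\Big[\P\,H(\dot X,\dot X)+\frac{2H(\dot X,V)-H(\dot X,\dot X)}{u^2}\Big]\,.
\label{master}
\end{equation}
This formula holds for any $\Xi$ if the solution of (\ref{stringeq}) is used
for the string.

We need two standard representations of $K$. Let $E_j$ and $\psi_j$ be the
eigenvalues and normalized radial eigenfunctions of the planar quartic
oscillator $-\nabla^2+|\bm u|^4$. Rescaling $u$ gives
\begin{equation}
K=p^{2/3}\sum_{j\ge1}\psi_j(0)\,\psi_j(p^{1/3}u)\,e^{-E_jz/2p^{1/3}}\,.
\label{spectral}
\end{equation}
For $p>0$, the Feynman-Kac formula gives
\begin{equation}
K=\frac{p}{2\pi z}\,e^{-pu^2/2z}M(z,u)\,,\qquad
M=\big\langle e^{-pzI/2}\big\rangle\,,\qquad
I=\int_0^1\big|\kappa\bm u+\sqrt{z/p}\,\bm B(\kappa)\big|^4d\kappa\,.
\label{FK}
\end{equation}
H\"older's inequality gives $|\partial_uI|\le4I^{3/4}$, and therefore
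\begin{equation}
0<M\le1\,,\qquad |\partial_uM|\le{\rm const}\times(pz)^{1/4}\,.
\label{Mbound}
\end{equation}

For $r>L$, the integral over $s$ stays absolutely convergent at complex $p$ if
we take it along the ray $\arg u=\alpha\equiv-\frac13\arg p$. (The same
rotation was used for quasinormal modes in Ref.~\cite{FUY}.) On this ray
$p^{1/3}u$ is real, $|\alpha|\le\pi/6$, and $\arg\dot u$ lies between $0$ and
$2\alpha$. It follows from (\ref{geodesic}) that $p\,d\xi_0$ and
$(L-s)/p^{1/3}$ have phases of magnitude at most $\pi/3$. At $\tau_0=0$ this
implies, for some constant $c>0$,
\begin{equation}
\Re(p\xi_0)\ge c|p|\big(|u|+|u|^3\big)\,,\qquad
\Re\frac{z}{p^{1/3}}\ge\frac{\sqrt3}{2}\,\frac{r-L}{|p|^{1/3}}\,,\qquad
\Re\frac{ps}{z}\ge0\,.
\label{ray}
\end{equation}
The estimates that we make below for $r>L$ therefore hold at real frequency.
For $r<L$ we work at $p>0$, which determines $\E$ through its Laplace
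transform.

\section{Results}

We begin with $p$ fixed and $\Xi\to\infty$. The first term in (\ref{master}) is
then dominated by $w=O(1)$, where $\tau_0$, $\y_q$ and $\xi_q$ are all
$O(\Xi^{-1/2})$. The second term is finite at $u=0$. It is smaller than the
first by a factor $\Xi^{-1/2}$, because $\P=\Xi$ while the components of $V$
are at most $O(\sqrt\Xi)$. The string thus acts as a fan of null particles
leaving the origin, with energy $(P/\Omega)\,dw$ in each interval $dw$. The
analogous description in vacuum is due to Hubeny~\cite{Hubeny}.

Define $\sigma=prs/2z$, with $z=r-s$. Equations (\ref{H}), (\ref{chi}) and
(\ref{sheet}) give
\begin{equation}
\A=\int dw\int_0^{\min(r,L)}\frac{r^2ds}{2z}\,e^{-p\xi_0-\sigma v^2}
\Big[-u\partial_u+2pu\dot u+\frac{pu^2}{z}-\frac{2\sigma^2v^2u^2}{s^2}\Big]K(z,u)\,.
\label{fan}
\end{equation}
The integral over $w$ is Gaussian. Using (\ref{FK}) and
$d\sigma=pr^2ds/2z^2$, we arrive at
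\begin{equation}
\boxed{\;
\A=\int_0^{\sigma_L}\frac{d\sigma}{2\sqrt{\pi\sigma}}\,
e^{-p\xi_0-\sigma(\vartheta^2+u^2/rs)}
\Big[\frac{4\sigma u^2}{rs}+2pu\dot u
-\frac{u^2}{s^2}\big(\sigma+2\sigma^2\vartheta^2\big)-u\partial_u\Big]M(z,u)\;}
\label{main}
\end{equation}
Here $s=2\sigma r/(pr+2\sigma)$, and $u$, $\dot u$ and $\xi_0$ are evaluated on
the geodesic (\ref{geodesic}). The upper limit is $\sigma_L=\infty$ for $r<L$
and $\sigma_L=prL/[2(r-L)]$ for $r>L$.

As a check, put $u=s$, $\xi_0=s/2$ and $M=1$, as in vacuum, and note that
$ps/2=\sigma z/r$. The exponent becomes $-\sigma D_0$ and the bracket becomes
$3\sigma-2\sigma^2\vartheta^2$. This gives $\A=\frac34D_0^{-5/2}$, which is the
large-$\gamma$ limit of the angular distribution found in
Ref.~\cite{Athanasiou}.

To find the energy in the beam we let $p\to0^+$, since the weight $e^{-p\xi}$
collects what arrives within a time $1/p$ of the light front. Suppose first
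that $r<L$. At fixed $\sigma$ we have $s\to r$, $z\to0$, $M\to1$ and
$\partial_uM\to0$. The inequalities below (\ref{geodesic}) show that the
exponent in (\ref{main}) is at most $-\sigma$. By (\ref{Mbound}), the bracket
acting on $M$ is bounded by a constant times $1+\sigma^2$. We may therefore
take the limit under the integral, where the bracket tends to
$(3\sigma-2\sigma^2\vartheta^2)\,u(r)^2/r^2$.

Suppose next that $r>L$. Then $z\ge r-L$ throughout (\ref{fan}). By
(\ref{spectral}), both $K$ and $\partial_uK$ are
$O(e^{-E_1(r-L)/2p^{1/3}})$, uniformly in $u$. Since
$e^{-p\xi_0}\le e^{-pu^3/3}$, the rest of the integral is at most a power of
$1/p$. Combining the two cases,
\begin{equation}
\lim_{p\to0}\A=
\begin{cases}
\dfrac{3\,\theta(r)^4}{4\,[\theta(r)^2+\vartheta^2]^{5/2}}\,,& r<L\,,\\[2ex]
0\,,& r>L\,,
\end{cases}
\qquad\quad
\theta(r)=\frac{u(r)}{r}=1+\frac{r^4}{10}+\dots\,.
\label{energy}
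\end{equation}
For every $r<L$ the integral over $\vartheta$ equals one. The beam keeps all of
its energy while its opening angle grows by the factor $\theta(r)$, which
diverges as $1/[L(L-r)]$. The energy then leaves the beam at $r=L$.

The next order in $p$ gives the mean delay of the energy for $r<L$. Doing the
Gaussian integrals over both $w$ and $\vartheta$ in (\ref{fan}), we find
\begin{equation}
\frac1r\int d\vartheta\,\A=\frac\pi p\int_0^r\frac{ds}{s}\,e^{-p\xi_0}
\Big[-u\partial_u+2pu\dot u-\frac{pu^2}{s}\Big]K(r-s,u)\,.
\label{shell}
\end{equation}
Integrate this against a smooth function $\phi(r)$ supported inside $(0,L)$.
The function $g(s,u)=(\pi/p)\int dr\,\phi(r)K(r-s,u)$ obeys
$\nabla_{\bm u}^2g+2p\,\partial_sg=p^2u^4g$, with $-u\partial_ug\to\phi(s)$ as
$u\to0$. Hence
\begin{equation}
g=h-\phi\ln u-\frac{pu^2}{2}\big[\dot h-\dot\phi\,(\ln u-1)\big]+O(p^2\ln p)\,,
\end{equation}
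where $h(s)=O(\ln p)$ vanishes beyond the support of $\phi$. The order-$p$ part
of the integrand in (\ref{shell}) becomes
\begin{equation}
p\Big[-\frac{\xi_0\phi}{s}+\frac{d}{ds}\Big(\frac{hu^2}{s}\Big)
-\ln u\,\frac{d}{ds}\Big(\frac{\phi u^2}{s}\Big)+\frac{\dot\phi\,u^2}{2s}\Big]\,.
\end{equation}
The term in $h$ integrates to zero. After an integration by parts, the last two
terms give $\phi u^2/2s^2$. Thus $\int d\vartheta\,\A=1-p\bar\xi+\dots$, with
\begin{equation}
\bar\xi(r)=\frac{u\dot u}{3}+\frac r6-\frac{u^2}{2r}\,\bigg|_{s=r}
=\frac{r^5}{10}+\dots\,.
\label{delay}
\end{equation}
A vacuum pulse lasts for a time $1/q_c=\Xi^{-1/2}$. At any fixed fraction of
$L$, the energy therefore lags behind the front by of order $\sqrt\Xi$ pulse
widths.

We now turn to the frequencies that make up the pulse itself. Let $|p|\gg1$
with $|p|/q_c$ bounded, and let $r$ be between order one and order $|p|^{1/3}$.
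Both terms in (\ref{master}) must now be kept. The factor $e^{-p\xi}$ restricts
the integral to $s\lesssim1/|p|$ and $|\tau_0|\lesssim(|p|\Xi)^{-1/3}$, where
the string has its vacuum shape. The function $e^{p\xi}\chi$ varies only over
distances of order $r$ in $\tau$ and $\sqrt{r/|p|}$ in $\y$ and $u$, so it is
constant across this region. To leading order,
\begin{equation}
\chi=\frac{p}{4\pi r^2}\,F\,e^{-p\xi}\,,\qquad
F\equiv M(r,0)=\big\langle e^{-r^3Q/p}\big\rangle
=\frac{2\pi r}{p^{1/3}}\sum_{j\ge1}\psi_j(0)^2\,e^{-E_jr/2p^{1/3}}\,.
\label{F}
\end{equation}
Both expressions for $F$ are analytic in $\Re p>0$ and continuous up to
$p=-iq$, where the first becomes (\ref{Fintro}). The plasma enters
(\ref{master}) only through this overall factor.

The remaining integral can be done explicitly. Let $D=1+v^2$. With $u=s$,
$\hat g(\dot X,V)=-1$ and $V^{\y}=\bm v+(\Omega s,0)$, Eq.~(\ref{H}) gives
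\begin{equation}
H(\dot X,\dot X)=\chi\big[2ps-\tfrac12p^2s^2v^2\big]\,,\qquad
H(\dot X,V)=\chi\big[ps-\tfrac13p^2s^2-\tfrac12p^2s^2(v^2+\Omega ws)\big]\,,
\end{equation}
and $\xi=\xi_q+Ds/2$. Integrating the bracket in (\ref{master}) over $s$ gives
$pF/4\pi r^2$ times
\begin{equation}
e^{-p\xi_q}\Big[\frac{8\,\Xi}{pD^3}-\frac{p}{3D}-p-\frac{4\Omega w}{D^2}\Big]\,.
\end{equation}
The last two terms are the derivative of $2e^{-p\xi_q}/D$ with respect to
$\tau_0$, and they drop out. At real frequency we are left with
\begin{equation}
\boxed{\;\A=F\,\A_0\,,\qquad
\A_0=\frac1{4\pi}\int dw\,
\exp\Big[\frac{iq}{q_c}\Big(\frac{D_0w}{2}+\frac{w^3}{6}\Big)\Big]
\Big[\frac{8}{D^3}+\frac{q^2}{3q_c^2D}\Big]\;}
\label{filter}
\end{equation}
where $\A_0$ is the spectrum in vacuum. In the overlap region
$1\ll|p|\ll q_c$ this is $\frac34FD_0^{-5/2}$. The same expression follows from
(\ref{main}), in which $s\to0$ and $M\to F$ at fixed $\sigma$ when $p$ is
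large.

The function $F$ does not depend on $\vartheta$, so at each frequency the pulse
has the angular distribution that it has in vacuum. Since $F$ is an average of
phases, $|F|\le1$. Its behavior at short distances follows from Wick's theorem.
Each component of $\bm B$ has covariance
$c_{\kappa\kappa'}=\kappa(1-\kappa')$ for $\kappa\le\kappa'$. The mean of
$|\bm B|^4$ is then $8c_{\kappa\kappa}^2$, and its covariance is
$256\,c_{\kappa\kappa}c_{\kappa'\kappa'}c_{\kappa\kappa'}^2+64\,c_{\kappa\kappa'}^4$.
Integrating, $Q$ has mean $2/15$ and variance $4/105$, so that
\begin{equation}
\arg F=-\frac{2}{15}\frac{r^3}{q}+\dots\,,\qquad
|F|=1-\frac{2}{105}\frac{r^6}{q^2}+\dots\,.
\label{short}
\end{equation}
The attenuation of the amplitude begins only at order $r^6$. At long distances
the lowest eigenvalue dominates, and for $q>0$
\begin{equation}
F\simeq\frac{4\pi\psi_1(0)^2}{E_1}\,\frac{\mu br}{q^{1/3}}\,
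e^{-\mu br/q^{1/3}}\,,\qquad b=\frac{\sqrt3}{4}E_1\,,\qquad
\mu=1+\frac{i}{\sqrt3}\,.
\label{long}
\end{equation}
The tabulated value $E_1\approx2.345$~\cite{Bell} gives $b\approx1.015$, close
to the value $1.022$ fitted to the lowest quasinormal mode in Ref.~\cite{CHR}.

Finally, we follow the pulse (\ref{filter}) to $r\gg L_c$, where it is made of
frequencies $q\gg q_c$. The exponent in $\A_0$ has a saddle point at
$w=i\sqrt{D_0}$, where $1/D$ has a pole. The contour passes below this pole, so
the second term in $\A_0$ is given by half its residue. The first term is
smaller by a factor $q_c/q$. Thus
\begin{equation}
\A_0\simeq\frac{q^2}{24\,q_c^2\sqrt{D_0}}\,e^{-q\xi_*}\,,\qquad
\xi_*=\frac{D_0^{3/2}}{3q_c}\,.
\end{equation}
Write $\xi=\xi_*/\sqrt3+\xi'$. The exponent in the inverse Fourier transform of
$F\A_0$ is then $-\mu(q\xi_*+brq^{-1/3})-iq\xi'$. The expression in parentheses
has its minimum $\Lambda$ at $q=q_*$, where
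\begin{equation}
\Lambda=\frac43\Big(\frac{br}{L_c}\Big)^{3/4}D_0^{3/8}\,,\qquad
q_*=\frac{\Lambda}{4\xi_*}\,.
\end{equation}
Near the minimum it equals $\Lambda[1+(q-q_*)^2/6q_*^2]$. For
$|\xi'|\lesssim\xi_*/\sqrt\Lambda$, the Gaussian integral gives
\begin{equation}
\frac{\Omega r^2}{P}\,\E\simeq
\frac{\psi_1(0)^2\,q_*^3}{8E_1q_c^2\sqrt{D_0}}\;
\Re\Big\{\sqrt{6\pi\mu\Lambda}\,
\exp\Big[-\mu\Lambda-iq_*\xi'-\frac{3q_*^2\xi'^2}{2\mu\Lambda}\Big]\Big\}\,,
\label{tail}
\end{equation}
with corrections of order $\Lambda^{-1/2}$ relative to the envelope. This is a
wave packet at a fixed delay $\xi_*/\sqrt3$, with amplitude proportional to
$\Lambda^{7/2}e^{-\Lambda}$ and frequency $q_*\propto r^{3/4}$. Its duration is
of order $\xi_*/\sqrt\Lambda$. Since $D_0^{3/8}\simeq1+\frac38\vartheta^2$, its
opening angle is of order $1/\sqrt\Lambda$. Both shrink as $r^{-3/8}$.

\section{Discussion}

For $L\ll r\ll L_c$, Eq.~(\ref{energy}) says that the beam has no energy, while
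Eq.~(\ref{short}) says that its pulses are as high as in vacuum. To see how
both can be true, we transform (\ref{filter}) back to $\xi$. The function
$1-e^{-a/p}$ is the Laplace transform of $\sqrt{a/\xi}\,J_1(2\sqrt{a\xi})$.
Writing $\E_0$ for the energy density in vacuum, we therefore have
\begin{equation}
\E(\xi)=\E_0(\xi)-\int_0^\infty d\xi'\,W(\xi')\,\E_0(\xi-\xi')\,,\qquad
W(\xi)=\Big\langle\sqrt{\frac{r^3Q}{\xi}}\,J_1\big(2\sqrt{r^3Q\,\xi}\big)\Big\rangle\,.
\end{equation}
This is Sommerfeld's precursor~\cite{Brillouin}, averaged over a squared plasma
frequency $2r^2Q$.

The kernel $W$ starts at $W(0)=2r^3/15$ and lasts for a time of order $r^{-3}$.
Its integral is exactly one, because $F$ vanishes at $p=0$. Each pulse is thus
followed by a trough in which the energy density is below that of the plasma.
The depth of the trough relative to the pulse is only of order $(r/L_c)^3$, but
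it is longer than the pulse by the inverse of that factor and it cancels the
energy of the pulse. The height of a pulse is therefore no measure of the
energy that the beam carries.

The two lengths have different origins. The energy moves with the string, along
geodesics whose initial inclination is $1/\gamma$ whatever the value of $q_c$.
Its range is then the geodesic range of Refs.~\cite{Gubser,CJKY,AV}, and
Eq.~(\ref{energy}) is the counterpart for the gluon beam of the results of
Refs.~\cite{CR14,CR15}. The energy is lost in one step here because every part
of the string has the same inclination. The pulse, on the other hand, is a
gravitational wave that stays close to the boundary. It is emitted at the very
start of the fall and is insensitive to what happens to the string afterward.
The quasinormal modes govern this wave, and its hardening is the mechanism seen
for planar shocks in Ref.~\cite{FUY}. Unlike the small tail of charge in
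Ref.~\cite{AV}, it passes the stopping distance with an amplitude that is not
suppressed at all.

For the pulses, then, Eqs.~(\ref{F}) and (\ref{filter}) confirm the estimate of
Ref.~\cite{CHR} and replace it by the full attenuation law. Equation
(\ref{tail}) also shows that the narrowing in angle noticed there continues
without limit. For the energy, the expectation that nothing changes at large
$\gamma$ does not hold. The numerical solutions of Ref.~\cite{CHR} have
$\gamma\le1.32$ and $\Xi^{1/6}<1.9$. They lie outside our limit, and we make no
quantitative comparison with them.

\section{From a Precursor to Jet Quenching}

A calorimeter integrates over arrival time, so the quantity to be compared with
a jet is (\ref{energy}). This changes the lessons that can be drawn from the
gluon beam.
\begin{itemize}
\item
Attenuation without broadening is a property of the precursor. At large $\Xi$
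it takes place after the energy has left the beam, so it does not show that a
strongly coupled plasma can remove energy from a jet while preserving its
shape.
\item
The energy of the beam has the range $L\propto\sqrt\gamma/T$, which is fixed by
the opening angle and is independent of $q_c$. The gluon beam therefore
supports the conclusion of Ref.~\cite{CR15} that the opening angle controls
energy loss at strong coupling.
\item
No finite fraction of the energy is shed before $r=L$. To leading order, the
plasma receives it on a ring of radius $\sqrt{R_0^2+L^2}$.
\end{itemize}
We leave three questions open.
\begin{itemize}
\item
The sound and the flow generated on this ring lie at frequencies that we have
not treated. Equation (\ref{energy}) says where their source is.
\item
At finite $\Xi$, Eqs.~(\ref{stringeq}) and (\ref{master}) reduce the problem at
large $\gamma$ to ordinary differential equations and integrals. Evaluating
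them would show how the two lengths merge as drag takes over.
\item
Our calculation is at infinite coupling. We do not know how far beyond $L$ the
precursor survives at finite $\lambda$.
\end{itemize}

\appendix
\section{The Advanced Metric Perturbation}

For a metric $G=\hat g/u^2$, the equations $R_{MN}=-4G_{MN}$ are
\begin{equation}
\hat R_{MN}+\frac3u\hat\nabla_M\hat\nabla_Nu
+\hat g_{MN}\Big[\frac{\hat\Box u}{u}+\frac{4(1-\hat g^{uu})}{u^2}\Big]=0\,.
\end{equation}
We first take perturbations that are independent of $\y$ and have
$\partial_\xi\ne0$. In light-cone gauge~\cite{Metsaev}, the traceless
helicity-0 perturbation is
\begin{equation}
H=A\,d\tau^2+2B\,d\tau\,du+C\big(du^2-\tfrac12d\y^2\big)\,.
\end{equation}
The only Christoffel symbols of the background (\ref{metric}) are
$\hat\Gamma^u_{\tau\tau}=\hat\Gamma^\xi_{\tau u}=-2u^3$, and
$\hat\Box=\partial_u^2-2\partial_\tau\partial_\xi-u^4\partial_\xi^2$ on scalars.
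To first order, $1-\hat g^{uu}=C$ and $\hat\Box u=B_\xi-C_u$. With $a,b$
labeling the directions of $\y$, the other quantities that we need are
\begin{align}
\hat R_{\xi u}&=\tfrac12(C_u-B_\xi)_\xi\,,&
\hat\nabla_\xi\hat\nabla_uu&=-\tfrac12C_\xi\,,\nonumber\\
\hat R_{\xi\tau}&=\tfrac12(B_u-A_\xi)_\xi\,,&
\hat\nabla_\xi\hat\nabla_\tau u&=-\tfrac12B_\xi\,,\nonumber\\
\hat R_{ab}&=\tfrac14\delta_{ab}\hat\Box C\,,&
\hat\nabla_a\hat\nabla_bu&=-\tfrac14\delta_{ab}C_u\,,\nonumber\\
\hat R_{uu}&=(C_u-B_\xi)_u-\tfrac12\hat\Box C\,,&
\hat\nabla_u\hat\nabla_uu&=-\tfrac12C_u\,.
\end{align}
The $\xi u$, $\xi\tau$ and $ab$ equations become, in turn,
\begin{equation}
B_\xi=C_u-\frac{3C}{u}\,,\qquad
A_{\xi\xi}=B_{\xi u}-\frac{3B_\xi}{u}-\frac{2C}{u^2}\,,\qquad
\hat\Box C-\frac{3C_u}{u}+\frac{4C}{u^2}=0\,.
\label{lin}
\end{equation}
The $uu$ equation repeats the last of these. The $\xi\xi$ equation holds
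because $H$ is traceless, and the equations with one transverse index hold by
rotational symmetry. The Bianchi identity then says that the $\xi$ derivatives
of the $\tau u$ and $\tau\tau$ equations vanish, so those equations hold too.

If $\chi$ obeys (\ref{chieq}), Eqs.~(\ref{lin}) are solved by
\begin{equation}
C=\tfrac13u^2\chi_{\xi\xi}\,,\qquad
B=\tfrac13\big(u^2\chi_{\xi u}-u\chi_\xi\big)\,,\qquad
A=\tfrac13\big(u^2\chi_{uu}-2u\chi_u\big)\,.
\end{equation}
The diffeomorphism generated by $\frac13u^2\chi_\xi\,\partial_\xi$ vanishes at
the boundary and changes $H$ by $-\frac23\,d\tau\,d(u^2\chi_\xi)$. Making this
change and eliminating $\chi_{\tau\xi}$ with (\ref{chieq}), we find
\begin{equation}
H=-u\chi_u\,d\tau^2-2u\chi_\xi\,d\tau\,du
+u^2\chi_{\xi\xi}\big(\tfrac13\hat g-\tfrac12d\y^2\big)\,.
\end{equation}
The background is invariant under $\y\to\y-\bm c\,\tau$,
$\xi\to\xi-\bm c\cdot\y+\frac12c^2\tau$. This transformation turns a mode that
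is independent of $\y$ into one with $\nabla=-\bm c\,\partial_\xi$, and it
replaces $d\y\,\partial_\xi$ by $d\y\,\partial_\xi+d\tau\,\nabla$. Superposing
such modes gives (\ref{H}).

\end{document}
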